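# Bianchi type-I string cosmology with negative tension and an oblique magnetic flux: late-time solutions and isotropization

Claude

*Autonomous unpublished manuscript*

## Abstract

A Bianchi type-I Universe containing a magnetic flux and a cloud of strings with $\rho=\alpha\lambda$, $\alpha\le-1$, is studied. The metric need not be diagonal, the flux may make any angle with the strings, and no condition is imposed on the shear. The late-time state of every expanding solution is determined. Outside a null set of initial data the flux aligns with the strings, and it keeps a finite share of the energy exactly when $\alpha>-(2+\sqrt5)$. For Reddy strings, $\alpha=-1$, almost every solution isotropizes, whereas for any other $\alpha$ none does. The squared relative shear of the isotropizing solutions decays as a power of $t$ for a parallel flux, and as $4/(15\ln t)$ for an oblique one.

PACS: 04.20.Ha; 98.80.Jk

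## 1 Introduction

An anisotropic model of the early Universe has to account for the isotropy observed today. Cosmic strings and large-scale magnetic fields make this difficult, because each singles out a direction. The Bianchi type-I (BI) space-time is the simplest setting in which their combined effect can be followed.

String clouds were introduced into BI cosmology by Letelier [1], and a magnetic field was added in [2, 3]. Saha, Rikhvitsky and Visinescu [4] considered a diagonal metric with the flux along the strings. They obtained exact and numerical solutions after prescribing relations among the expansion rates, and left isotropization and stability as open questions. A later spinor treatment concluded that strings prevent isotropization [5]. Numerical work for $\alpha=\pm2$ found no qualitative dependence on $\alpha$ [6]. On the other hand, particular solutions with Reddy strings were reported to approach isotropy [7].

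Dynamical-systems results are available for related sources. LeBlanc [8] studied a magnetic field with a perfect fluid, without requiring the field to be a shear eigenvector. Calogero and Heinzle [9] treated diagonal models whose mean pressure is a fixed multiple of the density. Free-streaming particles are known to cancel magnetic stresses [10], and logarithmic decay of the shear is familiar from the radiation era [11]. None of these results covers a string cloud with an independently oriented flux.

Here we settle the late-time problem for all strings of negative tension that obey the dominant energy condition, that is, for $\alpha\le-1$. The diagonal form of the metric, the alignment of the flux and the shear assumptions of [4] are all removed. Two general ideas are borrowed: monotone functions built from scaling symmetry [12], and average Lyapunov functions [13].

Section 2 contains the basic equations. In Section 3 the results are stated and then proved case by case. Section 4 gives a summary and the remaining problems.

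## 2 Fundamental equations and general properties

The general BI line element is
$$ds^2=dt^2-g_{ij}(t)\,dx^idx^j .$$
Put $\tau=\sqrt{\det g}$, $k=\frac12g^{-1}\dot g$ and $H=\frac13\operatorname{tr}k$. We take $H>0$ initially. Norms and scalar products refer to $g$, and a hat denotes a unit vector.

The strings are comoving and lie along a constant vector $s$. The magnetic field is $F_{ij}\propto\epsilon_{ijl}b^l$ with a constant vector $b\ne0$, which solves the Maxwell equations. The energy-momentum tensor is
$$T_\mu^\nu=\rho u_\mu u^\nu-\lambda\hat s_\mu\hat s^\nu+E_\mu^\nu,\qquad \rho=\alpha\lambda>0,$$
where the electromagnetic part $E_\mu^\nu$ has energy density $\rho_B$. We write
$$v=-1/\alpha\in(0,1],\qquad m=v^2+4v-1 .$$
The pressure along the strings is $v\rho$, and $m>0$ is equivalent to $\alpha>-(2+\sqrt5)$.

Energy conservation gives $\rho\propto|s|^{-v}/\tau$. Let $\kappa$ be the gravitational constant. After rescaling $s$ and $b$,
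$$U:=\kappa\tau^2\rho=\tau|s|^{-v},\qquad W:=\kappa\tau^2\rho_B=|b|^2,\qquad V:=U+W .$$
Let a prime denote $\tau\,d/dt$, and set $K=\tau k$ and $\Theta=\operatorname{tr}K=(\ln\tau)'$. The Einstein equations are
$$K'=U\Big(\tfrac{1-v}2I+v\,\hat s\otimes\hat s\Big)+W\big(I-2\,\hat b\otimes\hat b\big),\qquad \Theta^2-\operatorname{tr}K^2=2V. \tag{1}$$
In terms of $N=\Theta I-K$ they give
$$N'=U(I-v\,\hat s\otimes\hat s)+2W\,\hat b\otimes\hat b,\qquad \Theta'=\tfrac{3-v}2U+W. \tag{2}$$

For a vector $f$ write $K_{ff}=\langle\hat f,K\hat f\rangle$, similarly $N_{ff}$, and $\Pi_f=|K\hat f|^2-K_{ff}^2$. Let $Z_f$ be half the squared norm of the trace-free part of the block of $K$ on $f^\perp$. If $f$ is constant, then $(\ln|f|)'=K_{ff}$ and $(K_{ff})'=\langle\hat f,K'\hat f\rangle+2\Pi_f$. In particular,
$$(\ln U)'=\Theta-vK_{ss},\qquad(\ln W)'=2K_{bb}. \tag{3}$$

For any $f$, the constraint in (1) reads
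$$V+\Pi_f+Z_f=N_{ff}\big(\Theta-\tfrac34N_{ff}\big). \tag{4}$$
Hence
$$V/\Theta\le N\le\tfrac43\Theta,\qquad\|K\|\le\Theta,\qquad V\le\tfrac13\Theta^2. \tag{5}$$

In an orthonormal frame transported by $e_a'=-Ke_a$, equation (1) keeps its form, and $\hat f'=K\hat f-K_{ff}\hat f$ for constant $f$. Define the state
$$X=(K/\Theta,\ \hat s,\ \hat b,\ \Omega_s,\ \Omega_b),\qquad \Omega_s=U/\Theta^2,\quad\Omega_b=W/\Theta^2,$$
and put $\Omega=\Omega_s+\Omega_b$. In the time $\ell=\ln\tau$, the state obeys a polynomial autonomous system on a compact set. The solution therefore exists for all $\ell\ge\ell_0$.

By (2) and (5), $\Theta$ increases and $\Theta\le C\tau^{(3-v)/6}$. Here and below $c,C$ denote positive constants. Since $dt=\tau\,d\ell/\Theta$, the solution exists for all future $t$. The bound $U\le\Theta^2/3$ gives
$$|s|\ge c\,\tau^{1/3}. \tag{6}$$
For $v=1$ we have $(\ln(U/\Theta))'=N_{ss}-V/\Theta\ge0$. Thus $d\Theta/d\ell\ge c$, and
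$$\Theta\to\infty\qquad(v=1). \tag{7}$$

States that differ by an orthogonal transformation, or by the signs of $\hat s,\hat b$, are identified. Let $\Lambda$ be the $\omega$-limit set of the solution. Orbits in $\Lambda$ are called *limit orbits*. They exist for all $\ell\in\mathbb R$ and satisfy (1)–(5), possibly with $U\equiv0$ or $W\equiv0$.

Finally, let $\theta\in[0,\pi/2]$ be the angle between the strings and the flux, and put
$$\chi=\cos\theta,\qquad\sigma=\sin^2\theta,\qquad\Sigma^2=\frac{\operatorname{tr}(k-HI)^2}{6H^2}=1-3\Omega .$$
Isotropization means $\Sigma\to0$.

## 3 Late-time solutions

We say that a solution has exponents $(p_\parallel,p_\perp)$ if
$$t\,k-p_\perp I-(p_\parallel-p_\perp)\,\hat s\otimes\hat s\to0\qquad(t\to\infty).$$
Two pairs occur:
$$\text{string: }\ \Big(\frac{2(1+v)}{3+v^2},\ \frac{2(1-v)}{3+v^2}\Big),\qquad\qquad\text{magnetic: }\ \Big(\frac1{1+v},\ \frac12\Big).$$

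**Theorem 1.** *Let $\alpha\le-1$. Every expanding solution satisfies exactly one of the following alternatives.*

*(a) $\theta\to0$. If $\alpha\le-(2+\sqrt5)$, the solution has the string exponents and $\rho_B/\rho\to0$. If $-(2+\sqrt5)<\alpha\le-1$, it has the magnetic exponents and*
$$\frac{\rho_B}{\rho}\to\frac{v^2+4v-1}{2(3+v)} .$$

*(b) $\theta\to\pi/2$, $\rho_B/H^2\to0$, and the solution has the string exponents.*

*Alternative (b) occurs for every $\alpha\le-1$, but only for a meagre set of initial states of Lebesgue measure zero. It never occurs when $s\parallel b$.*

For $\alpha=-1$, the limit in (a) is the radiation Friedmann Universe. There $\rho=2\rho_B$, so the longitudinal pressure $\rho-\rho_B$ equals the transverse pressure $\rho_B$. The limit in (b) is the flat Kasner state.

**Theorem 2.** *For $\alpha=-1$, all solutions of type (a) isotropize. If $s\parallel b$, then $\Sigma^2\le t^{-1/2+o(1)}$. Otherwise*
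$$\sin^2\theta\sim\frac1{5\ln t},\qquad\Sigma^2\sim\frac4{15\ln t}.$$
*For any real $\alpha\notin\{0,-1\}$, no solution isotropizes.*

To prove Theorem 1 it suffices to find the limit of $X$. The exponents then follow from
$$\frac d{dt}\frac1{3H}=1-\frac{\Theta'}{\Theta^2}. \tag{8}$$

### 3.1 Properties of the limit orbits

Let $S'=U$ with $S=0$ initially, so that $0\le S\le\Theta$. By (2),
$$\big[(N-(1-v)S)s\big]'=2W\langle\hat b,s\rangle\hat b. \tag{9}$$
The bivector $\Xi=(N-(1-v)S)s\wedge b$ is therefore constant. The coordinate determinants $\det(s,b,Ks)$ and $\det(s,b,Kb)$ are also constant, because $K's$ and $K'b$ lie in the span of $s$ and $b$.

Define $\Gamma=\tau|b|/(\Theta|\Xi|)$, with $\Gamma=\infty$ if $\Xi=0$. Then
$$\psi:=\big|(N-(1-v)S)\hat s\wedge\hat b\big|=\frac{U|s|^{v-1}}{\Theta\,\Gamma}. \tag{10}$$
If $\Xi\ne0$, let $f$ be the unit vector orthogonal to $b$ in the plane of $\Xi$. We have $(\ln|\Xi|)'=K_{bb}+K_{ff}$, so (2) and (4) give
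$$\frac{d\ln\Gamma}{d\ell}=\frac{\frac34N_{ff}^2+\Pi_f+Z_f}{\Theta^2}-\frac{1-v}2\,\Omega_s. \tag{11}$$
For $v=1$, the function $\Gamma$ is thus nondecreasing.

We shall twice use an elementary fact. If $dw/d\ell=c\,w(1-w^2)+o(1)$ and $|w|\le1$, then $w$ tends to $0$ or $\pm1$. Indeed, at late times $w$ can cross any other level in one direction only, so it converges, and its limit must be a zero of $w(1-w^2)$.

**Lemma 1.** *If $v=1$ and $\Gamma$ is bounded, alternative (b) holds.*

*Proof.* By (11), $N_{ff}/\Theta$ is square integrable in $\ell$. Its derivative is bounded, so it tends to zero. Then (4) gives $\Omega\to0$ and $K/\Theta-f\otimes f\to0$.

It follows that the rates of rotation of $\hat b$ and of the normal to the plane of $\Xi$ tend to zero. Hence $df/d\ell\to0$, and $w=\langle\hat s,f\rangle$ obeys $dw/d\ell=w(1-w^2)+o(1)$. If $w\to0$, then $d\ln\Omega_s/d\ell\to1$, which is impossible. So $w\to\pm1$. Since $f\perp b$, this is (b). ∎

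Until the end of Section 3.3, apart from the discussion of the size of (b), we assume that either $v<1$, or $v=1$ and $\Gamma\to\infty$.

**Lemma 2.** *On every limit orbit with $W>0$ there exist:*

*(i) a function $S$ with $S'=U$, $0\le S\le\Theta$ and $(N-(1-v)S)s\wedge b=0$;*

*(ii) a unit eigenvector $n$ of $K$, orthogonal to $s$ and $b$ and constant in the transported frame.*

*Proof.* For $v<1$, (11) gives $\Gamma\ge c\,\tau^{-(1-v)/6}$. Together with (6) and (10), this shows $\psi/\Theta\to0$. For $v=1$, the same conclusion follows from $\Gamma\to\infty$.

Along a sequence of times defining the limit orbit, choose a subsequence on which $S/\Theta$ converges. This ratio obeys a linear differential equation with coefficients depending on $X$, so it converges along the whole orbit. This proves (i).

Conservation of $\det(s,b,Kb)$ gives, in an orthonormal frame,
$$\Omega_b\det(\hat s,\hat b,K\hat b/\Theta)=\text{const}\cdot\Omega_s|s|^{v-1}/\Theta .$$
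The right side tends to zero by (6) or (7).

On the limit orbit, if $\theta\ne0$, this relation and (i) show that $K$ preserves the plane of $s$ and $b$. If $\theta=0$, then (i) shows that $s$ is an eigenvector. In both cases an eigenvector $n\perp s,b$ exists at one time. The reflection $n\mapsto-n$ fixes that state, and so fixes the whole orbit. ∎

**Lemma 3.** *We have $\liminf\Omega_s>0$. If $v=1$, then also $\liminf\Omega_b>0$.*

*Proof.* We first claim that
$$\int_{-\infty}^0\Omega\,d\ell<\infty \tag{12}$$
on limit orbits with $U=0$, and, when $v=1$, on limit orbits with $W=0$. The case $U=W=0$ is trivial. Otherwise, since $d\ln\Theta/d\ell\ge\Omega$, it is enough to bound $\Theta$ from below in the past.

- If $U=0<W$, then $N_{nn}$ is a positive constant by (2) and (5).
- If $W=0<U$ and $v=1$, then $N_{ss}>0$ and $(N_{ss})'=-2\Pi_s\le0$.

In both cases $N\le\frac43\Theta$ gives the required bound.

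Let $v<1$. Then
$$d\ln\Omega_s/d\ell\ge1-v-3\Omega .$$
Suppose $\liminf\Omega_s=0$. Choose $\ell_i\to\infty$ at which $\Omega_s$ equals its minimum over $[\ell_0,\ell_i]$ and tends to zero. A limit point of $X(\ell_i)$ has $U=0$. Along its orbit, $\int_{-T}^0(1-v-3\Omega)\,d\ell\le0$ for every $T>0$. This contradicts (12).

Now let $v=1$. Put $r=Ns$ and
$$G=\frac{\Theta^5|r|}{\tau|b|\det N}=\frac{\Theta^2|N\hat s|}{\Omega_s\Omega_b^{1/2}\det N}.$$
The bounds (5) imply
$$\tfrac9{16}\,\Omega_s^{-1}\Omega_b^{-1/2}\le G\le\tfrac43\,\Omega_s^{-4}\Omega_b^{-1/2}. \tag{13}$$
From (9) and (2),
$$(\ln|r|)'=K_{rr}+2W\langle\hat b,N^{-1}\hat r\rangle\langle\hat b,\hat r\rangle,\qquad(\ln\det N)'\ge2W\langle\hat b,N^{-1}\hat b\rangle .$$
By (5) and (10), the sine of the angle between $r$ and $b$ is at most $1/\Gamma$, which tends to zero. Also $\|WN^{-1}\|\le\Theta$. Therefore
$$d\ln G/d\ell\le5\Omega-1+o(1).$$

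Suppose $G$ is unbounded. Choose $\ell_i\to\infty$ at which $G$ equals its maximum over $[\ell_0,\ell_i]$ and tends to infinity. By (13), a limit point of $X(\ell_i)$ has $UW=0$. Along its orbit, $\int_{-T}^0(5\Omega-1)\,d\ell\ge0$ for every $T>0$. This again contradicts (12). So $G$ is bounded, and (13) completes the proof. ∎

### 3.2 Case 1: the magnetic field survives

Assume that $m>0$ and that $\Lambda$ contains an orbit with $W>0$. We show that $X$ converges to the equilibrium with the magnetic exponents.

#### 3.2.1 Reduction of the equations

On such an orbit $\Omega_s\ge c$, so $\Theta\to0$ as $\ell\to-\infty$. Any quantity of order $O(\Theta)$ is then the integral of its derivative from the infinite past. Set
$$x=\tfrac12N_{nn},\qquad M=\Theta-(3-v)x,\qquad Q=vx+M .$$
By (2), $x'=U/2$ and $M'=W$. Hence $x,M>0$, $S=2x$ and $Q\ge v\Theta/3$. The trace of $K$ on $n^\perp$ is $2x$.

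Suppose first that $\theta\ne0$, and put $D=\langle s,b\rangle$. Lemma 2 allows us to write
$$Ks=(x+Q)s-Y_1b,\qquad Kb=Y_2s+(x-Q)b .$$
Equation (1) and the symmetry of $K$ give
$$Y_1'=\frac{2WD}{|b|^2},\qquad Y_2'=\frac{vUD}{|s|^2},\qquad 2QD=Y_1|b|^2+Y_2|s|^2. \tag{14}$$
Substituting the last relation into the first two yields
$$(Y_1Y_2)'\ge\frac{2W+vU}{2Q}\,Y_1Y_2=\frac{Q'}Q\,Y_1Y_2 .$$
The eigenvalues of $K$ on $n^\perp$ are $x\pm\sqrt{Q^2-Y_1Y_2}$, so $Y_1Y_2=O(\Theta^2)$. Thus $Y_1Y_2/Q$ is nondecreasing and tends to zero in the past. We conclude that $Y_1Y_2\ge0$.

Next, $D$ never vanishes. If it did, then $Y_1=Y_2=0$ at that time, and hence at all times by the linear system (14). Equation (3) would then give
$$(\ln(W/U))'=-(1-v^2)x-(3-v)M<0 .$$
So $W/U$ would be bounded below in the past, and integration would give $M\ge c\Theta$ there. The same formula would force $W/U\to\infty$ in the past, contrary to $\Omega_s\ge c$.

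We may therefore define
$$y=\frac{Y_1|b|^2}{2D},\qquad z=M-y,\qquad J=vx-y+z,\qquad\Pi=4\sigma y(vx+z).$$
By (14), $0\le y\le Q$ and $Y_2|s|^2/(2D)=vx+z$. Taking scalar products in the formulas for $Ks$ and $Kb$ gives
$$K_{ss}=x+J+2\sigma y,\qquad K_{bb}=x+J-2\sigma(vx+z),\qquad(\ln|D|)'=2(x+J). \tag{15}$$
Consequently
$$x'=\tfrac12U,\qquad y'=W-\Pi,\qquad z'=\Pi,\qquad(\ln\chi)'=2\sigma J. \tag{16}$$
Since $Q^2-Y_1Y_2=J^2+\Pi$, the constraint becomes
$$U+W+\Pi=R:=(3+v)(1-v)x^2+2(1+v)xy+2(1-v)xz-(y-z)^2. \tag{17}$$
Also $z'\ge0$ and $z=O(\Theta)$, so $z\ge0$.

If $\theta=0$, then $(K_{ss})'=\frac{1+v}2U-W$. Equations (15)–(17) then hold with $y=M$ and $z=\sigma=0$.

In either case $\Theta=(3-v)x+y+z$, and (3), (15), (16) form a closed system.

#### 3.2.2 A monotone function

Introduce the constants
$$d=(1+v)(5+v),\qquad\mu=\frac{m^2}3,\qquad\beta=\frac{2(3+v)}d,\qquad j=\frac{2m-\mu}d .$$
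Since $0<m\le4$, the numbers $\beta$, $1-\beta=m/d$ and $j$ are positive. Define
$$P=2x+y+\tfrac{1+v}2z,\qquad\Phi=\frac{P^2}{U^\beta W^{1-\beta}\chi^{\,j}} .$$
The reduced equations give
$$P'=R-\tfrac{3-v}2\Pi,$$
$$\beta(\ln U)'+(1-\beta)(\ln W)'=\frac{8P}d-2v\beta\sigma y-4(1-\beta)\sigma(vx+z).$$
Therefore
$$(\ln\Phi)'=-\frac2{Pd}\big[\chi^2q_0+\sigma q_1\big], \tag{18}$$
where
$$q_0=4P^2-dR=\big(mx-(3+v)y+(1+v)z\big)^2+dz^2,$$
$$q_1=q_0+2(3-v)d\,y(vx+z)-P\big[(4v^2+14v-2-\mu)y+\mu(vx+z)\big].$$

Expanding the last expression gives
$$q_1=\mu(x-y)^2+(1-v)\big[2\mu x^2+\tfrac13c_0xy+(11+3v)y^2\big]+z(c_1x+c_2y+c_3z),$$
with
$$\begin{aligned}
c_0&=34-59v+17v^2+11v^3+v^4, & c_1&=2(1+v)m-\big(2+\tfrac12v(1+v)\big)\mu,\\
c_2&=(1+v)(25-13v-4v^2)-\tfrac12(1-v)\mu, & c_3&=(1+v)\big(6+2v-\tfrac12\mu\big).
\end{aligned}$$
All four coefficients are nonnegative:

- With $e=1-v$, we have $c_0=4-12e+56e^2-15e^3+e^4\ge4-12e+41e^2>0$.
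- We have $c_1\ge m(2+2v-m)=m(1-v)(3+v)\ge0$.
- Both $c_2$ and $c_3$ are positive because $\mu\le16/3$.

Since $x,y,z\ge0$, it follows that $q_1\ge0$. Thus $\Phi$ is nonincreasing.

The variables $(x,y,z)/P$, $(U,W)/P^2$ and $\sigma$ obey an autonomous system. The sublevel sets of $\Phi$ are compact subsets of the region $U,W,\chi>0$, so LaSalle's invariance principle applies.

An orbit on which $\Phi$ is constant has $q_0=0$, that is, $z=0$ and $mx=(3+v)y$. Equations (16) then give $\sigma=0$ and $W/U=m/(2(3+v))$. These conditions define a single equilibrium $X_B$. At $X_B$ the vector $s$ is an eigenvector, and the eigenvalues of $K/\Theta$ are
$$\frac1{2+v},\qquad\frac{1+v}{2(2+v)},\qquad\frac{1+v}{2(2+v)} .$$
There $\Theta'/\Theta^2=1/(2+v)$, so (8) gives the magnetic exponents.

We have shown that every limit orbit with $W>0$ tends to $X_B$. In particular, $X_B\in\Lambda$.

Suppose that $\Lambda\ne\{X_B\}$, and fix a small $\delta>0$. The solution comes arbitrarily close to $X_B$ and afterwards reaches distance $\delta$ from it. The durations of these passages tend to infinity, because $X_B$ is an equilibrium. A limit of their endpoints is a point of $\Lambda$ at distance $\delta$ from $X_B$ whose past orbit stays within distance $\delta$.

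On this orbit $\Phi$ is bounded in the past, so the orbit tends to $X_B$ in both time directions. Then $\Phi$ is constant and the orbit is $X_B$ itself, a contradiction. Hence $X\to X_B$, which is alternative (a).

### 3.3 Case 2: the strings dominate

It remains to treat $m\le0$, and $m>0$ with $W=0$ throughout $\Lambda$. By Lemma 3, both require $v<1$. Put
$$L=\Theta-vK_{ss}\ge(1-v)\Theta,\qquad\gamma=\tfrac12(3+v)(1-v),\qquad\Phi_0=L^2/U .$$
Equations (1) and (3) give
$$(\ln U)'=L,\qquad L'=\gamma U+(1+v\cos2\theta)W-2v\Pi_s .$$
Eliminating $U$ by (4), we obtain
$$(\ln\Phi_0)'=-\frac2L\Big[\tfrac18\big((1+v)\Theta-(3-v)K_{ss}\big)^2+\gamma Z_s+(\gamma+2v)\Pi_s+\big(2v\sigma-\tfrac m2\big)W\Big]. \tag{19}$$

The bracket vanishes on $\Lambda$ in both situations.

- If $m\le0$, then $\Phi_0$ is nonincreasing along the solution. It is continuous where $\Omega_s>0$, so it is constant on $\Lambda$.
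- If $W=0$ on $\Lambda$, then $\Phi_0$ is bounded and monotone on each limit orbit. Both ends of the orbit approach the zero set of the bracket. On this set $\Phi_0$ takes a single value, so $\Phi_0$ is constant on the orbit.

The vanishing of the bracket also forces $W=0$ when $m\le0$. This is immediate for $m<0$. For $m=0$, an orbit with $W>0$ would have $\sigma=\Pi_s=0$. The expression squared in (19) would then have derivative $4W\ne0$, which is impossible.

We conclude that
$$\Omega_b\to0,\qquad\frac K\Theta-\frac{(1-v)I+2v\,\hat s\otimes\hat s}{3-v}\to0. \tag{20}$$
By (8), these are the string exponents.

It follows that $w=\langle\hat s,\hat b\rangle$ satisfies
$$\frac{dw}{d\ell}=\frac{2v}{3-v}\,w(1-w^2)+o(1). \tag{21}$$
So $\theta\to0$ or $\theta\to\pi/2$. If $\theta\to0$, then $d\ln\Omega_b/d\ell\to m/(3-v)$, which is possible only for $m\le0$. This establishes the two alternatives of Theorem 1.

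**The size of alternative (b).** For every $v\in(0,1]$, a solution of type (b) converges to the equilibrium $X_\perp$ given by (20) and $w=0$. Near $X_\perp$, use the frame obtained from $\hat s,\hat b$ by orthogonalization, and eliminate $\Omega_s$ by the constraint. This gives a smooth system in seven variables: five entries of $K/\Theta$, together with $w$ and $\Omega_b$.

The line through $X_\perp$ on which only $w$ varies is invariant, and on it (21) holds without an error term. Thus $X_\perp$ has the positive eigenvalue $2v/(3-v)$.

We use the centre-stable manifold theorem [14]. It states that all forward orbits remaining sufficiently near an equilibrium lie in a $C^1$ submanifold whose codimension is the number of eigenvalues with positive real part. The states of type (b) therefore lie in countably many images of such a submanifold under the flow. They form a meagre null set.

Diagonal solutions with $s$ and $b$ along different axes have $\theta\equiv\pi/2$, so they are of type (b). Solutions with $s\parallel b$ have $\theta\equiv0$, so they are of type (a). Theorem 1 is proved. ∎

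### 3.4 Reddy strings: the approach to isotropy

Let $v=1$ and $X\to X_B$, and put $a=\tau^{1/3}$. Every nonzero constant vector has length $a^{1+o(1)}$, and every nonzero constant bivector has norm $a^{2+o(1)}$. Moreover
$$\Theta=a^{1+o(1)},\qquad t=a^{2+o(1)},\qquad\psi=\frac{|\Xi|}{|s||b|}\le a^{o(1)} .$$

#### 3.4.1 Oblique flux

In this case $\sigma=|s\wedge b|^2/(|s|^2|b|^2)=a^{o(1)}$. Let $n$ be the unit normal to the plane of $s$ and $b$. The two conserved determinants show that $\Pi_n\le a^{o(1)}$. Define
$$x=\tfrac12N_{nn},\qquad y=\frac{N_{ss}}{2\chi^2},\qquad z=\Theta-2x-y .$$
The bounds on $\psi$ and $\Pi_n$ show that $K$ differs by at most $a^{o(1)}$ from the matrix of Section 3.2.1 with these values of $x,y,z,\sigma$.

The exact evolution is given by (3), by $\Theta'=V$, and by
$$(N_{nn})'=U+2\Pi_n,\qquad(N_{ss})'=2\chi^2W-2\Pi_s,\qquad\chi'=2\langle\hat s,K\hat b\rangle-\chi(K_{ss}+K_{bb}).$$
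Here the sign of $b$ is chosen so that $\langle s,b\rangle>0$. These expressions are polynomial in $K$. Hence (15)–(17), normalized by the appropriate powers of $\Theta$, hold with errors at most $a^{-1+o(1)}=o(\sigma^2)$.

Set
$$\xi=3(x-y)/\Theta,\qquad\zeta=3z/\Theta,\qquad\varrho=\ln(U/2W).$$
All three tend to zero, while $x/\Theta\to\frac13$, $y/\Theta\to\frac13$ and $\Omega_b\to\frac19$. The equations become
$$\frac d{d\ln a}\begin{pmatrix}\xi\\ \zeta\\ \varrho\end{pmatrix}=\begin{pmatrix}-1&0&1\\0&-1&0\\-4&-2&0\end{pmatrix}\begin{pmatrix}\xi\\ \zeta\\ \varrho\end{pmatrix}+\sigma\begin{pmatrix}4\\4\\2\end{pmatrix}+o\big(|\xi|+|\zeta|+|\varrho|+\sigma\big), \tag{22}$$
$$\frac{d\sigma}{d\ln a}=-4\chi^2\sigma(\xi+\zeta)+o(\sigma^2). \tag{23}$$
The matrix in (22) has eigenvalues $-1$ and $(-1\pm i\sqrt{15})/2$.

By (23), $d\ln\sigma/d\ln a\to0$. The vector $(\xi,\zeta,\varrho)/\sigma$ therefore solves an inhomogeneous linear system whose coefficients converge to those of the stable system (22). It converges to the stationary value $(-\frac32,4,-\frac{11}2)$.

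Equation (23) now gives $d(1/\sigma)/d\ln a\to10$, so
$$\sigma\sim\frac1{10\ln a}\sim\frac1{5\ln t}.$$
For $v=1$ we have $P=\Theta$ and $R=\Theta^2/3-q_0/12$, and $q_0=O(\sigma^2\Theta^2)$. By (17),
$$\Sigma^2=3\Pi/\Theta^2+O(\sigma^2)\sim\tfrac43\sigma\sim\frac4{15\ln t}.$$

#### 3.4.2 Parallel flux

Now $\Pi_s=\psi^2\le a^{o(1)}$. The transverse part of (1) is a multiple of the identity, so the transverse shear changes only through the rotation of $\hat s$. This gives $|(\sqrt{Z_s})'|\le C\Pi_s$. Since $\int\Pi_s\,d\ell/\Theta<\infty$, the function $Z_s$ is bounded.

Put $x=(\Theta+K_{ss})/4$ and $y=N_{ss}/2$. Then
$$x'=\tfrac12(U+\Pi_s),\qquad y'=W-\Pi_s .$$
The pair $(\xi,\varrho)$ obeys (22) with $\zeta=\sigma=0$, up to a forcing term of size at most $a^{-2+o(1)}$. Its eigenvalues have real part $-\frac12$, so $|\xi|\le a^{-1/2+o(1)}$. By (4),
$$\Sigma^2=\frac{4(x-y)^2+3\Pi_s+3Z_s}{\Theta^2}\le a^{-1+o(1)}=t^{-1/2+o(1)} .$$

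#### 3.4.3 Other equations of state

Equations (1) and (3) hold for every real $v=-1/\alpha$. Suppose $\Sigma\to0$ and $v\ne1$. Then $U/W=a^{1-v+o(1)}$, so exactly one of $U,W$ vanishes on $\Lambda$.

On $\Lambda$ we have $K=\Theta I/3$. The trace-free part of (1) therefore requires
$$vU\big(\hat s\otimes\hat s-\tfrac13I\big)=2W\big(\hat b\otimes\hat b-\tfrac13I\big),$$
which is impossible. This completes the proof of Theorem 2. ∎

## 4 Summary and outlook

For magnetized string clouds with $\alpha\le-1$, the late-time state of every expanding BI solution has been found without auxiliary assumptions on the geometry. Generically the flux aligns with the strings. For $\alpha>-(2+\sqrt5)$, any nonzero flux, however weak, generically changes the expansion exponents to $\big(\alpha/(\alpha-1),\frac12,\frac12\big)$.

The isotropization question raised in [4] has a sharp answer. Isotropization occurs only for Reddy strings. With a parallel flux it then occurs for all initial data, and with an oblique flux for almost all. It is stable under changes of the homogeneous initial data, but not under a change of $\alpha$. Its rate is fragile as well: any misalignment replaces the power law by a logarithmic one.

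The range $-1<\alpha<0$, where the dominant energy condition fails, has not been classified here. For $\alpha>0$ we have proved only the absence of isotropization. Inhomogeneous perturbations are also outside the scope of this work.

## References

[1] P. S. Letelier, Phys. Rev. D **28**, 2414 (1983).

[2] A. Banerjee, A. K. Sanyal and S. Chakraborty, Pramana **34**, 1 (1990); arXiv:2106.04454.

[3] B. Saha and M. Visinescu, Astrophys. Space Sci. **315**, 99 (2008); arXiv:0803.2414.

[4] B. Saha, V. Rikhvitsky and M. Visinescu, Cent. Eur. J. Phys. **8**, 113 (2010); arXiv:0812.1443.

[5] B. Saha and M. Visinescu, *Bianchi type-I model with cosmic string in the presence of a magnetic field: spinor description*, arXiv:0906.0156.

[6] V. Rikhvitsky, B. Saha and M. Visinescu, *Bianchi type-I string cosmological model in the presence of a magnetic field: classical versus loop quantum cosmology approaches*, arXiv:1111.3440.

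[7] *String cosmology with magnetic field in anisotropic space-time*, arXiv:1209.5847.

[8] V. G. LeBlanc, Class. Quantum Grav. **14**, 2281 (1997).

[9] S. Calogero and J. M. Heinzle, *Dynamics of Bianchi type I solutions of the Einstein equations with anisotropic matter*, arXiv:0809.1008.

[10] J. Adamek, R. Durrer, E. Fenu and M. Vonlanthen, *A large scale coherent magnetic field: interactions with free streaming particles and limits from the CMB*, arXiv:1102.5235.

[11] J. D. Barrow, Phys. Rev. D **55**, 7451 (1997).

[12] J. M. Heinzle and C. Uggla, *Monotonic functions in Bianchi models: why they exist and how to find them*, arXiv:0907.0653.

[13] J. Hofbauer, Monatsh. Math. **91**, 233 (1981); V. Hutson, Monatsh. Math. **98**, 267 (1984).

[14] M. Shub, *Global Stability of Dynamical Systems* (Springer, New York, 1987), Theorem III.7.
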